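\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\title{New Bounds on the Depth of Sorting Networks with Large Comparators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove new lower and upper bounds on the depth of sorting networks whose
comparators sort $k$ values at once. As $k\to\infty$, every such network on $n$
channels needs at least $(5/2-o(1))\log_k n-3/2$ layers. Furthermore,
$(6+o(1))\log_k n+O(1)$ layers suffice whenever $\log n=o(\log^2 k)$, a range
that contains all networks of constant depth. The best constants known before
were $2$ and $48$. In particular, the general lower bound of
[N.~Dobrokhotova-Maikova, A.~Kozachinskiy \& V.~Podolskii. Constant-depth sorting
networks, Proc.\ ITCS 2023] is not asymptotically tight.
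\end{abstract}

\section{Introduction}
A sorting network is a fixed arrangement of comparators that sorts every input.
Its depth is the number of parallel steps it takes, and the central question of
the area is how small the depth can be.

For comparators with two inputs, computer proofs by Bundala and
Z\'avodn\'y~\cite{BZ} and by Ehlers and M\"uller~\cite{EM} completed the answer
for up to $17$ channels. Searches continue to improve the upper bounds for
slightly larger cases~\cite{Wang}. For large $n$ the optimal depth has order
$\log n$ by the theorem of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}, but the
leading constant is unknown. Yao~\cite{Yao} and Kahale et al.~\cite{Kahale} proved
that it is at least $2.41$ and $3.27$, respectively. Paterson~\cite{Paterson} and
Chv\'atal~\cite{Chvatal} proved that it is at most $6100$ and $1830$.

Chv\'atal's network is first built from comparators that sort $k$ values at once,
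and each of these is then replaced by an ordinary network. Such comparators
already appear in Knuth's book~\cite[Ex.~5.3.4--54]{Knuth}, and they underlie
Leighton's columnsort~\cite{Leighton}. Let $T_k(n)$ be the least depth of a
sorting network on $n$ channels that uses them. Parker and Parberry~\cite{PP}
gave a simple construction of depth $4\log_k^2 n$, and Dobrokhotova-Maikova,
Kozachinskiy, and Podolskii~\cite{DKP2} lowered the factor $4$ to $2+o(1)$. The
best bound that is linear in $\log_k n$ is Chv\'atal's
$T_k(n)\le(48+o(1))\log_k n+115$.

The known lower bound is due to Dobrokhotova-Maikova, Kozachinskiy, and
Podolskii~\cite{DKP1}. They showed that depth $d$ requires
$k\ge(n/2)^{1/\lceil d/2\rceil}$, that is, $T_k(n)\ge2\log_k n-O(1)$. They also
found the order of the least possible $k$ for $d\le4$. For large depth, the two
bounds on $T_k(n)$ thus differed by a factor of $24$.

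We improve both bounds and reduce this factor to $2.4$. Table~\ref{tbl} compares
the old and the new results. We do not determine the exact constant. Our upper
bound is an existence proof and assumes $\log n=o(\log^2k)$, whereas Chv\'atal's
holds for all $n$. Neither result improves the constants for $k=2$.

\begin{table}[h]
\caption{Bounds for networks with comparators of arity $k\to\infty$.}
\label{tbl}
\centering
\begin{tabular}{r|c|c}
\toprule
 & Depth for arity $k$ & Arity for fixed large depth $d$\\
\midrule
Old upper bound & $(48+o(1))\log_k n+115$ & $n^{48/(d-115)+o(1)}$\\
New upper bound & $(\mathbf{6}+o(1))\log_k n+O(1)$ & $n^{6/(d-O(1))+o(1)}$\\
Old lower bound & $2\log_k n-O(1)$ & $(n/2)^{1/\lceil d/2\rceil}$\\
New lower bound & $(\mathbf{5/2}-o(1))\log_k n-3/2$ & $n^{5/(2d+3)-o(1)}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
A \emph{comparator} acts on a set of channels and sorts the values on them. The
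size of this set is its \emph{arity}. A \emph{layer} is a partition of the
channels into comparators, where arity $1$ is allowed. A network has arity $k$ if
none of its comparators is larger, and its \emph{depth} is its number of layers.

By the 0-1-principle~\cite[Sect.~5.3.4]{Knuth} we only consider binary inputs. We
may reorder the channels in a fixed way between layers, because untangling turns
such a network into a standard one of the same depth and arity.

Suppose that a binary vector consists of zeros, then an arbitrary interval of
length at most $D$, and then ones. Sorting consecutive blocks of length $2D$, and
then the same blocks shifted by $D$, sorts the vector. Indeed, the interval lies
in a block of one of the two rounds, and neither round enlarges it. We call this
\emph{staggered sorting}.

We use the inequalities of Chernoff and Hoeffding. We also use the following
theorem of Hoeffding~\cite[Thm.~4]{Hoeffding}. If $X$ and $Y$ are the sums of
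samples of equal size from a finite multiset of reals, drawn without and with
replacement, respectively, then $\E f(X)\le\E f(Y)$ for every continuous convex
$f$.

\section{New Techniques}
This section contains the two lemmas behind our results. The first limits the
progress that any layer can make. The second constructs a layer that is
guaranteed to make progress.

\subsection{Moving chains in lockstep}
Fix a network of arity $k$, where $k$ is large, and append trivial layers to it.
A \emph{box after layer $t$} consists of a vector $z\in\{0,1\}^n$ and disjoint
nonempty sequences of channels, called \emph{chains}, on which $z$ is $0$. We
require the following: whichever initial part of each chain is set to $1$, the
resulting vector is an output of the first $t$ layers. Put
\[
 \ell=\lceil k^{2/5}\rceil,\qquad \Lambda=2\lceil40\ln k\rceil,\qquad
 \kappa=\Lambda^4\ell^2 .
\]
A channel of the box is \emph{good} if its comparator in layer $t+1$ contains at
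most $\kappa$ channels of the box.

Chains generalize the stacks used in~\cite{DKP1}, and adversaries that protect a
set of uncompared values appear in~\cite{PS}. The new point is how the channels
are kept good. Every comparator pushes all chains that meet it by a common random
amount, somewhat as in the switching game studied by Brown and Spencer~\cite{BS}.
A chain meets at most $\ell$ comparators, so it can absorb pushes of size
$\sqrt\ell$. A comparator of the following layer then catches only about
$k/\sqrt\ell\approx\ell^2$ channels of the new box.

\begin{lemma}\label{lem:box}
Suppose there is a box after layer $t$ with chains of length at most $\ell$ and
$W$ good channels. Then there is a box after layer $t+1$ with chains of length at
most $\ell$ and at least $W/(4\Lambda^5\ell)$ good channels.
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda\ell$ and $s=\lceil\sqrt\ell\rceil$. For a comparator $j$ of
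layer $t+1$, let $m_j$ be its number of box channels and put $\mu_j=m_j/\lambda$.
Call a comparator with $1\le m_j\le\kappa$ \emph{heavy} if $\mu_j\ge\Lambda$, and
\emph{light} otherwise. Let $J$ be whichever of these two classes contains more
good channels. Then $\mu=\sum_{j\in J}\mu_j\ge W/(2\lambda)$.

\paragraph{A random box.}
Choose $y_j\in\{-s,\dots,s\}$ for each $j\in J$, and
$u_i\in\{-\lambda/2,\dots,\lambda/2-1\}$ for each chain $i$, all uniformly and
independently. Put
\[
 p_i=u_i+Z_i,\qquad Z_i=\sum_{j\in J \text{ meeting chain } i}y_j .
\]
Set the $r$-th channel of chain $i$ to $1$ if $r\le p_i$, and call it
\emph{active} if $r=p_i+1$. Given $y$, the chains are independent. Each of their
channels is then active with probability at most $1/\lambda$, with equality if
$|Z_i|\le\lambda/4$. By Hoeffding's inequality, $|Z_i|>\lambda/4$ has probability
at most $2e^{-\Lambda^2/256}\le k^{-10}$, even if two of the $y_j$ are fixed
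arbitrarily.

Let $e_j$ be the number of active channels entering $j$. Let $D_j$ be the
sequence of the $e_j$ outputs of $j$ that turn to $1$ when these channels are set
to $1$ one by one. Active channels lie in different chains and can be switched
independently. Hence the nonempty $D_j$ with $j\in J$ form a box after layer
$t+1$. For $j\ne j'$ we have
\begin{equation}\label{eq:mom}
\begin{gathered}
 (1-k^{-10})\mu_j\le\E e_j\le\mu_j,\\
 \E[e_j(e_j-1)]\le\mu_j^2,\qquad \E[e_je_{j'}]\le\mu_j\mu_{j'} .
\end{gathered}
\end{equation}
We will repeatedly use the following consequence of monotonicity.
\begin{quote}
$(*)$ A channel in $D_j$ carries $0$. It carries $1$ after $p_i$ has been
increased by at least one for every chain $i$ that meets $j$.
\end{quote}

A \emph{conflict} is an ordered pair $(w,w')$ of distinct channels of the new box
that enter the same comparator of layer $t+2$. Fix $j\in J$. We bound the expected
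number of conflicts with $w\in D_j$, according to the comparator $j'\in J$ that
outputs $w'$.

\paragraph{Neighbours.}
If $J$ is light, call $j'$ a neighbour of $j$ if some chain meets both. There are
at most $m_j\ell\le\Lambda\lambda\ell$ neighbours, each with $\mu_{j'}<\Lambda$.

If $J$ is heavy, call $j'$ a neighbour of $j$ if more than half of the box
channels of $j$ lie in chains that meet $j'$. There are at most $2\ell$
neighbours, each with $\mu_{j'}\le\kappa/\lambda$.

In both cases $j$ is its own neighbour, and the values $\mu_{j'}$ of the
neighbours sum to at most $2\kappa/\Lambda$. By~\eqref{eq:mom}, neighbours
contribute at most $2\kappa\mu_j/\Lambda$ expected conflicts.

\paragraph{Non-neighbours, light case.}
Fix an output $w$ of $j$ and an output $w'$ of a non-neighbour $j'$. The event
$w\in D_j$ does not depend on $y_{j'}$. When all other variables are fixed, $(*)$
shows that at most one value of $y_{j'}$ gives $w'\in D_{j'}$. For each $w$ there
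are at most $k$ candidates $w'$. So the contribution is at most
$k\mu_j/(2s+1)\le\ell^2\mu_j$.

\paragraph{Non-neighbours, heavy case.}
Fix $w,w'$ as before, and fix all variables except $\alpha=y_j$ and
$\beta=y_{j'}$. Call the fixed values \emph{regular} if, for every
$(\alpha,\beta)$, we have $e_j\le2\mu_j$ and at least $\mu_j/4$ active channels of
$j$ lie in chains that miss $j'$. Those chains contain at least half of the box
channels of $j$. Chernoff's bounds and a union bound over at most $k$ pairs
$(\alpha,\beta)$ show that regularity fails with probability at most
\[
 k\bigl(k\cdot k^{-10}+e^{-\Lambda/3}+e^{-\Lambda/16}\bigr)\le k^{-3}.
\]

Call $(\alpha,\beta)$ a \emph{solution} if it gives $w\in D_j$ and
$w'\in D_{j'}$. All solutions have the same sum. Indeed, if
$\alpha_2+\beta_2>\alpha_1+\beta_1$, then $\alpha_2>\alpha_1$ or
$\beta_2>\beta_1$. Passing from the first pair to the second then advances all
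chains meeting $j$, or all chains meeting $j'$. By $(*)$, the two pairs cannot
both be solutions.

Assume regularity. A step from $(\alpha,\beta)$ to $(\alpha+1,\beta-1)$ increases
the number of ones entering $j$ by at least $\mu_j/4$. At the solutions this
number varies by less than $2\mu_j$, because $w\in D_j$ and $e_j\le2\mu_j$. Hence
there are at most $8$ solutions.

Let $Y_w$ be the event that $w$ carries $0$ when all $p_i$ are decreased by $4s$,
and $1$ when all $p_i$ are increased by $4s+1$. A change of $(\alpha,\beta)$ moves
each $p_i$ by at most $4s$. So if a solution exists, then $Y_w$ holds for every
$(\alpha,\beta)$. Therefore
\[
 \Pr[w\in D_j,\ w'\in D_{j'}]\le\frac{8\Pr[Y_w]}{(2s+1)^2}+k^{-3}.
\]
The number of outputs $w$ of $j$ satisfying $Y_w$ equals the number of inputs of
$j$ that change between the two settings. Thus
$\sum_w\Pr[Y_w]\le(8s+1)\mu_j$, and the contribution is at most
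$32k\mu_j/(2s+1)+1/k\le17\ell^2\mu_j$.

\paragraph{Pruning.}
Altogether there are at most $(2\kappa/\Lambda+17\ell^2)\mu\le3\kappa\mu/\Lambda$
expected conflicts. A channel that is not good starts at least $\kappa$ conflicts,
so the expected number of such channels is at most $3\mu/\Lambda$.
By~\eqref{eq:mom}, the expected number of channels in chains longer than
$\Lambda^4\ell$ is at most $\sum_{j\in J}\mu_j^2/(\Lambda^4\ell)\le\mu/\Lambda$.

Hence some outcome has at least $\mu/2$ good channels in chains of length at most
$\Lambda^4\ell$. Discard the longer chains. Cut each remaining chain into at most
$\Lambda^4$ pieces of length at most $\ell$, keep the piece with the most good
channels, and fix the pieces before it to $1$. This leaves a box with at least
$\mu/(2\Lambda^4)\ge W/(4\Lambda^5\ell)$ good channels. \qed
\end{proof}

\subsection{Splitting off the rim}
Our construction uses random comparators and pushes misplaced values to their
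outermost channels, as do the networks in~\cite{AKS,Paterson,Chvatal}. In those
networks the misplaced values are then routed back through a tree. We instead
split the outermost channels off for good, treat them as a new instance, and merge
all instances at the end. Leighton and Plaxton~\cite{LP} set channels aside in a
similar way for random inputs. We also keep the number of possible vectors small,
so that each layer needs only a small union bound. A related idea is used for
majority circuits in~\cite{HMP}.

Consider $M\le n$ channels at positions $1,\dots,M$. Extend each vector by zeros
at all positions $p\le0$ and by ones at all positions $p>M$. Comparators that sort
in the order of the positions never change these values. So we may include the
extra positions in comparators and delete them afterwards.

With respect to an integer \emph{cut} $\theta$, an \emph{error} is a one at a
position $p\le\theta$ or a zero at a position $p>\theta$. Its \emph{distance} is
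$\dist(p)=|p-\theta-\frac12|$. Let $\Phi_\theta(x)$ be the sum of the distances of
the errors of $x$. There are at most $2\sqrt{\Phi_\theta(x)}$ errors, and a
comparator increases neither their number nor $\Phi_\theta$.

Let $z(x)$ be the number of zeros among the $M$ channels, and put
$\Phi(x)=\Phi_{z(x)}(x)$. The number of left errors minus the number of right
errors is $\theta-z(x)$. This gives
$\Phi_{\theta+1}-\Phi_\theta=\theta-z(x)+\frac12$, and so
\begin{equation}\label{eq:phi}
 \Phi_\theta(x)=\Phi(x)+\tfrac12(\theta-z(x))^2 .
\end{equation}
The \emph{$\delta$-tail} of $x$ consists of the cut $z(x)$ and the set of errors
at distance at least $\delta$ from this cut.

Fix an integer $B\ge\ln^4n$. A family $X$ of vectors is \emph{$(V,\eta)$-tame} if
\begin{enumerate}
\item[(T1)] $\Phi(x)\le V^2$ for all $x\in X$,
\item[(T2)] $|X|\le\exp(V/B^2)$, and
\item[(T3)] for every $\delta\ge V$, the vectors in $X$ have at most
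$\exp(V^2/(B^2\delta)+\eta)$ different $\delta$-tails.
\end{enumerate}

\begin{lemma}\label{lem:split}
Let $n$ be large, $B^5\le V\le n$, and $\eta\le B$. Let $X$ be a $(V,\eta)$-tame
family on at most $n$ channels, and put $V'=V\ln^2n/B$. There are a layer of arity
$B^4$ and a partition of the channels into a \emph{core} and a \emph{rim} such
that, on each of the two parts, the outputs of the layer on $X$ form a
$(V',\eta+3\ln n)$-tame family.
\end{lemma}

\begin{proof}
All implied constants are absolute.

\paragraph{The layer.}
Let $S$ be the least multiple of $B^4$ with $S\ge56V$, so that $S\le57V$, and let
$q=S/B^2$. Divide the integers into consecutively numbered \emph{segments} of
length $S$. Divide each segment into $B^2$ \emph{cells} of length $q$, which end
at the multiples of $q$.

For each integer $a$, create $S/B^4$ comparators whose \emph{weight} in segment
$b$ is $\max(0,B-|a-b|)$. A comparator of weight $w$ in a segment receives $w$
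channels from each cell of that segment. Its arity is therefore $B^4$, and each
cell has to supply exactly $q$ channels. We distribute them uniformly at random,
independently for each cell. At most $n$ comparators have positive weight on
$1,\dots,M$.

A channel belongs to the rim if it lies in the first or last segment of its
comparator, and to the core otherwise. Each cell contains exactly $2q/B^2$ rim
channels. The weight $w_j(p)$ of comparator $j$ at position $p$ satisfies
\begin{equation}\label{eq:lip}
 |w_j(p)-w_j(p')|\le\lceil|p-p'|/S\rceil .
\end{equation}

\paragraph{Basic estimates.}
For $x\in X$, let $\theta$ be a multiple of $q$ nearest to $z(x)$. From now on,
errors and distances refer to $\theta$. By~\eqref{eq:phi} we have
$\Phi_\theta(x)\le2V^2$. Hence $x$ has at most $3V$ errors, and
\begin{equation}\label{eq:sum}
 \sum_{\text{errors }p}\bigl(1+\dist(p)/S\bigr)\le4V,
 \qquad\text{while}\qquad V/q\le B^2/56 .
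\end{equation}
For $\delta\ge2V$, the $(\delta/2)$-tail of $x$ determines $\theta$ and the errors
at distance at least $\delta$. The number of possibilities for these data is thus
at most
\begin{equation}\label{eq:tails}
 \exp\bigl(2V^2/(B^2\delta)+\eta\bigr).
\end{equation}

Let $F$ be a set of errors of $x$. Count left errors as $+1$ and right errors as
$-1$, and let $g_j$ be the signed number of members of $F$ entering $j$. Put
$v_j=\sum_{p\in F}w_j(p)/q$. All errors in a cell have the same sign, and their
comparators are sampled without replacement. Hoeffding's theorem and the
inequality $e^a\le1+a+a^2$ for $|a|\le1$ give
\begin{equation}\label{eq:mgf}
 \E\exp\Bigl(\sum_j\alpha_j(g_j-\E g_j)\Bigr)
 \le\exp\Bigl(\sum_j\alpha_j^2v_j\Bigr)
 \qquad\text{if all }|\alpha_j|\le1 .
\end{equation}

\paragraph{Far errors.}
Let $\delta=2^rS\le2n$ with $r\ge2$. Let $F$ be the set of left errors at distance
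at least $\delta/2$. Consider the segment containing $\theta-3\delta/4$, whose
positions all have distance between $\delta/2$ and $\delta$. Let $\omega_j$ be the
weight of $j$ in this segment, and put $h_j=B^2\max(\omega_j,1)$. Call $j$
\emph{overloaded} if $g_j\ge h_j$. By~\eqref{eq:lip} and~\eqref{eq:sum},
\[
 v_j\le(3\omega_j+4)V/q\le h_j/8 .
\]

Suppose that $j$ outputs a left error on a core channel at distance at least
$\delta$. Then all its channels further right carry ones. If $\omega_j\ge1$, these
include its $h_j$ channels in the chosen segment. If $\omega_j=0$, then $j$ ends
before that segment, and they include the $B^2$ channels in its last segment.
Sorting does not increase the number of left errors at distance at least
$\delta/2$, so in both cases $j$ is overloaded.

Put $\tau=8V^2/(B^2\delta)$. Let $J$ be a nonempty set of comparators, and let
$h=\sum_{j\in J}h_j\ge|J|B^2$. By~\eqref{eq:mgf}, the probability that all members
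of $J$ are overloaded and together receive at least $\tau$ members of $F$ is at
most
\[
 \exp\bigl(h/4-\max(\tau,h)\bigr)\le\exp\bigl(-\tau/2-|J|B^2/4\bigr).
\]
Summing over $J$ gives at most $\exp(-\tau/2-B^2/8)$. By~\eqref{eq:tails}, there
are at most $\exp(\tau/2+\eta)$ choices of $(\theta,F)$. Right errors are
symmetric, and there are $O(\ln n)$ values of $\delta$. So with probability more
than $1/2$ the following holds for all $x\in X$ and all these $\delta$.
\begin{quote}
(F) After the layer, at most $16V^2/(B^2\delta)$ core channels carry errors at
distance at least $\delta$. They belong to at most $16V^2/(B^4\delta)$
comparators.
\end{quote}
There are no errors at distance greater than $2n$.

\paragraph{Near errors.}
Now let $F$ be the set of all errors of $x$. Comparator $j$ outputs exactly
$|g_j|$ errors. They lie on one side of $\theta$, on its channels closest to
$\theta$.

Call a position \emph{near} if its distance is less than $4S$. Put
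$i_j=w_j(\theta)$, and call $j$ \emph{central} if $i_j\ge10$. At near positions, a
central comparator has weight between $i_j/2$ and $2i_j$. Only $O(S/B^4)$
non-central comparators have near channels, and each of them has $O(B^2)$ such
channels.

For central $j$, let $N_j\le\min(|g_j|,8i_jB^2)$ be its number of near errors
after the layer. The signed number of all errors is at most $q/2$ in absolute
value. So~\eqref{eq:lip} and~\eqref{eq:sum} give
\[
 |\E g_j|\le i_j/2+4V/q\le B^2,\qquad v_j\le(3i_j+4)V/q\le i_jB^2 .
\]
Put $\xi_j=g_j-\E g_j$. Consider all vectors $\alpha$ supported on the central
comparators in which each $\alpha_j\in[-1,1]$ is a multiple of $1/(8i_jB^2)$.
There are at most $(17B^3)^{2S/B^3}\le\exp(V/B^2)$ of them. By~\eqref{eq:mgf} and
(T2), with probability at least $1-\exp(-V/B^2)>1/2$, all $x\in X$ and all such
$\alpha$ satisfy
\[
 \sum_j(\alpha_j\xi_j-\alpha_j^2v_j)\le3V/B^2 .
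\]
Fix a layer for which this and (F) both hold.

Let $Y_j=\min(\lfloor|\xi_j|\rfloor,8i_jB^2)$, and take
$\alpha_j=\pm Y_j/(8i_jB^2)$ with the sign of $\xi_j$. The $j$-th summand is then
at least $Y_j^2/(10i_jB^2)$, so $\sum_jY_j^2/i_j\le30V$. Moreover
$N_j\le Y_j+2B^2$, and each positive value of $i_j$ is taken by at most $2S/B^4$
comparators. Consequently
\begin{equation}\label{eq:Q}
 Q=\sum_{j\text{ central}}N_j^2/i_j=O(V\ln n).
\end{equation}

\paragraph{Condition (T1).}
The near errors of a central comparator lie within $2N_j/i_j+1$ cells of $\theta$.
Their distances therefore sum to at most $q(3N_j^2/i_j+i_j)$. Since
$\sum_ji_j=q$, the total over the central comparators is at most $3qQ+q^2$. Near
errors of non-central comparators contribute $O(S^2/B^2)$. By (F), the remaining
core errors contribute $O(V^2\ln n/B^2)$.

Now renumber the core and the rim separately. The cut $\theta$ induces a cut in
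each part. Distances in the core do not grow, so its errors have total distance
$O(V^2\ln n/B^2)$. A rim channel at old distance $\Delta$ has new distance at most
\begin{equation}\label{eq:rim}
 2(\Delta+q)/B^2 .
\end{equation}
So the errors of the rim have total distance at most
$2(2V^2+3Vq)/B^2=O(V^2/B^2)$.

Both totals are at most $V'^2/8$. By~\eqref{eq:phi}, the output $x'$ on either
part satisfies (T1), and $z(x')$ is within $V'/2$ of the induced cut.

\paragraph{Condition (T2).}
Only $O(V/B^3)$ comparators have a channel at distance less than $BS$. The output
of the layer is determined by the numbers of ones entering these comparators,
together with $\theta$ and the errors of $x$ at distance at least $BS$.
By~\eqref{eq:tails}, the logarithm of the number of outputs is at most
$O(V\ln n/B^3)+\eta\le V'/B^2$.

\paragraph{Condition (T3).}
Let $\delta'\ge V'$. The $\delta'$-tail of $x'$ is determined by $z(x')$, by
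$\theta$, and by the errors at new distance at least $\delta=\delta'/2$ from the
induced cut.

In the rim, these errors have old distance at least $B^2\delta'/4-q$
by~\eqref{eq:rim}. A comparator spans fewer than $2BS$ positions, and
$B^2\delta'\ge BV\ln^2n$. So they are determined by $\theta$ and the errors of $x$
at distance at least $B^2\delta'/6$. By~\eqref{eq:tails}, there are at most
$(n+1)\exp(12V^2/(B^4\delta')+\eta)$ tails, which suffices.

In the core, it is enough to list the comparators that output a core error at old
distance at least $\delta$, together with their values $g_j$. We claim that the
list has length $O(V^2\ln n/(B^4\delta))$. For $\delta\ge4S$ this follows from
(F). For $\delta<4S$, we may include all non-central comparators with near
channels, all comparators counted by (F) at distance $4S$, and the at most
$2S^2/(B^4\delta)$ central comparators with $i_j\le S/\delta$.

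Any other comparator on the list is central and has $i_j>S/\delta$. On one side of
$\theta$, its channels in the first $\lfloor\delta/q\rfloor\ge\delta/(2q)$ cells
all carry errors. Hence $N_j\ge i_j\delta/(4q)$, and
\[
 N_j^2/i_j\ge B^4\delta/(16S).
\]
Now~\eqref{eq:Q} proves the claim. Each entry of the list has $n^{O(1)}$ possible
values. So the logarithm of the number of tails is at most
\[
 O\Bigl(\frac{V^2\ln^2n}{B^4\delta'}\Bigr)+3\ln n
 \le\frac{V'^2}{B^2\delta'}+3\ln n .
\]
This proves (T3) for the core as well. \qed
\end{proof}

\section{Obtaining the lower bound}
Consider a sorting network with $n$ channels, arity $k$, and depth $d$, where $k$
is large enough for Lemma~\ref{lem:box} and for $\kappa\le k$. From each
comparator of the first layer choose $\kappa$ channels, or all of its channels if
it has fewer. Taking these as chains of length one gives a box after layer $0$
with at least $n\kappa/k$ good channels.

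Applying Lemma~\ref{lem:box} $d$ times gives a box after layer $d$ with at least
$(n\kappa/k)(4\Lambda^5\ell)^{-d}$ channels. If it had two chains, the network
would have two different outputs with the same number of ones. So it has at most
$\ell$ channels, and
\[
 n\le\frac{k\ell}{\kappa}\,(4\Lambda^5\ell)^d\le k^{3/5}(4\Lambda^5\ell)^d .
\]
Bounded values of $k$ are covered by the inequality $n\le k^d$, which holds
because every output depends on every input. This proves our first result.

\begin{theorem}\label{thm:lower}
There is a constant $c$ such that every sorting network with $n$ channels, arity
$k\ge2$, and depth $d$ satisfies $n\le k^{3/5}(c\,k^{2/5}\ln^5k)^d$. In
particular, as $k\to\infty$, uniformly in $n$,
\[
 T_k(n)\ge\bigl(\tfrac52-o(1)\bigr)\log_kn-\tfrac32 .
\]
\end{theorem}

\section{Building shallower networks}
Repeated use of Lemma~\ref{lem:split} turns the input into a small number of
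sorted lists. It remains to merge them.

\subsection{Merging few lists}
The following lemma is the standard multiway form of Batcher's odd-even
merge~\cite{Batcher,LB}. We include the short proof.

\begin{lemma}\label{lem:merge}
If $p\ge2$ and $2mp\le k$, then $m$ sorted lists of total length $N$ can be merged
with arity $k$ in depth $2\lceil\log_pN\rceil$.
\end{lemma}

\begin{proof}
Concatenate the lists. The positions in each residue class modulo $p$ again hold
at most $m$ sorted lists, of total length at most $\lceil N/p\rceil$. Sort all
classes recursively and in parallel. The zeros originally formed at most $m$
intervals, so the numbers of zeros in two classes differ by at most $m$. The
vector is therefore now sorted outside an interval of length $mp$. Staggered
sorting finishes in two layers. \qed
\end{proof}

In particular, for large $k$, up to $k^3$ channels can be sorted in constant
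depth. Start with lists of length one, and apply the lemma in seven rounds with
$m=\lfloor\sqrt k/2\rfloor$ and $p=\lfloor\sqrt k\rfloor$.

\subsection{Results}
Let $k\to\infty$ and $n\ge k^3$, with $\log n=o(\log^2k)$. Put
$B=\lfloor k^{1/4}\rfloor$, so that $B\ge\ln^4n$. The network has four phases.

First, sort consecutive blocks of $B^4$ channels. This layer has at most
$(B^4+1)^{\lceil n/B^4\rceil}\le\exp(n/B^2)$ outputs, and no error has distance
$n$ or more. So the outputs form an $(n,3\ln n)$-tame family.

Second, as long as $V\ge B^5$, apply Lemma~\ref{lem:split} to all current parts in
parallel. After $t$ such layers there are at most $2^t$ parts. Each carries a
$(V,\eta)$-tame family with $V=n(\ln^2n/B)^t$ and $\eta=3(t+1)\ln n$. The phase
ends after
\[
 t\le\frac{\ln n}{\ln(B/\ln^2n)}=(4+o(1))\log_kn
\]
layers. In particular, the condition $\eta\le B$ holds throughout.

Third, sort each part. By (T1), its errors now have distance less than $B^{10}$.
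Staggered sorting with blocks of length $4B^{10}\le k^3$ therefore suffices, and
it takes constant depth.

Fourth, merge the parts by Lemma~\ref{lem:merge}, with $m=2^t$ and
$p=\lfloor k/2^{t+1}\rfloor$. Our assumption on $n$ gives $t=o(\log k)$, so
$p=k^{1-o(1)}$. This phase has $(2+o(1))\log_kn+O(1)$ layers.

Adding the four depths, and recalling that $n\le k^3$ needs only constant depth,
we obtain our second result.

\begin{theorem}\label{thm:upper}
There is a constant $c'$ such that, as $k\to\infty$ with $\log n=o(\log^2k)$,
\[
 T_k(n)\le(6+o(1))\log_kn+c' .
\]
\end{theorem}

Solving both theorems for $k$ bounds the arity needed at every large constant
depth.

\begin{corollary}
For every fixed $d\ge c'+7$, the least arity $k$ of a sorting network of depth $d$
on $n$ channels satisfies
\[
 n^{5/(2d+3)-o(1)}\le k\le n^{6/(d-c')+o(1)} .
\]
\end{corollary}

Theorem~\ref{thm:lower} also limits the substitution method for ordinary
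comparators, which rests on the inequality $T_2(n)\le T_k(n)\,T_2(k)$. When $k$
and $\log_kn$ are large, the resulting bound on $T_2(n)/\log n$ is at least
$5/2-o(1)$ times the ratio $T_2(k)/\log k$ of the building block. By
Theorem~\ref{thm:upper}, a factor of $6+o(1)$ can be achieved in the range stated
there. The exact factor remains open.

\begin{thebibliography}{99}
\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Sorting in $c\log n$
parallel steps. \emph{Combinatorica}, 3:1--19, 1983.
\bibitem{Batcher} K.~E. Batcher. Sorting networks and their applications. In
\emph{AFIPS Spring Joint Computer Conference}, pages 307--314, 1968.
\bibitem{BS} T.~A. Brown and J.~H. Spencer. Minimization of $\pm1$ matrices under
line shifts. \emph{Colloq. Math.}, 23:165--171, 1971.
\bibitem{BZ} D.~Bundala and J.~Z\'avodn\'y. Optimal sorting networks. In
\emph{Proc. LATA}, 2014.
\bibitem{Chvatal} V.~Chv\'atal. Lecture notes on the new AKS sorting network.
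Technical Report DCS-TR-294, Rutgers University, 1992.
\bibitem{DKP1} N.~Dobrokhotova-Maikova, A.~Kozachinskiy, and V.~Podolskii.
Constant-depth sorting networks. In \emph{Proc. ITCS}, 2023. arXiv:2208.08394.
\bibitem{DKP2} N.~Dobrokhotova-Maikova, A.~Kozachinskiy, and V.~Podolskii. Towards
simpler sorting networks and monotone circuits for majority. arXiv:2310.12270,
2023.
\bibitem{EM} T.~Ehlers and M.~M\"uller. New bounds on optimal sorting networks. In
\emph{Proc. CiE}, 2015. arXiv:1501.06946.
\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded
random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.
\bibitem{HMP} S.~Hoory, A.~Magen, and T.~Pitassi. Monotone circuits for the
majority function. In \emph{Proc. APPROX-RANDOM}, 2006.
\bibitem{Kahale} N.~Kahale, T.~Leighton, Y.~Ma, C.~G. Plaxton, T.~Suel, and
E.~Szemer\'edi. Lower bounds for sorting networks. In \emph{Proc. STOC}, pages
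437--446, 1995.
\bibitem{Knuth} D.~E. Knuth. \emph{The Art of Computer Programming, Vol.~3:
Sorting and Searching}. Addison-Wesley, 2nd edition, 1998.
\bibitem{LB} D.-L. Lee and K.~E. Batcher. A multiway merge sorting network.
\emph{IEEE Trans. Parallel Distrib. Syst.}, 6:211--215, 1995.
\bibitem{Leighton} T.~Leighton. Tight bounds on the complexity of parallel
sorting. \emph{IEEE Trans. Comput.}, 34:344--354, 1985.
\bibitem{LP} T.~Leighton and C.~G. Plaxton. Hypercubic sorting networks.
\emph{SIAM J. Comput.}, 27:1--47, 1998.
\bibitem{PP} B.~Parker and I.~Parberry. Constructing sorting networks from
$k$-sorters. \emph{Inform. Process. Lett.}, 33:157--162, 1989.
\bibitem{Paterson} M.~S. Paterson. Improved sorting networks with $O(\log N)$
depth. \emph{Algorithmica}, 5:75--92, 1990.
\bibitem{PS} C.~G. Plaxton and T.~Suel. A lower bound for sorting networks based
on the shuffle permutation. \emph{Math. Systems Theory}, 27:491--508, 1994.
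\bibitem{Wang} C.~Wang. Depth-13 sorting networks for 28 channels.
arXiv:2511.04107, 2025.
\bibitem{Yao} A.~C. Yao. Bounds on selection networks. \emph{SIAM J. Comput.},
9:566--582, 1980.
\end{thebibliography}
\end{document}
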